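\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cum}{Cum}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Stability of the Gaussian free field limit of isoradial dimer models\\ \&\\ the case of random weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
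De Tili\`ere proved that the height function of a periodic isoradial dimer model with critical weights converges to $1/\sqrt\pi$ times a Gaussian free field. We show that, for most values of the magnetic field, this limit survives arbitrary perturbations of the weights. At mesh $\eps$, all correlation functions of the height converge as soon as the total size of the perturbation is $o(\eps^{-2})$, and this condition is optimal. Convergence in distribution holds up to size $\eps^{-4/3}$, up to logarithms, and can fail beyond $\eps^{-8/5}$. In particular, the correlation functions converge for random weights whose disorder tends to zero arbitrarily slowly.
\end{abstract}

\section{Introduction}

\subsection{Height fluctuations for perturbed isoradial dimer models}

\subsubsection{Isoradial dimer models}

Throughout, $G$ is an {\bf isoradial graph} as in \cite{K02,dT}: an infinite simple planar graph, each face of which is inscribed in a circle of radius $1$ centered in the closure of that face. The dual graph $G^*$ is bipartite, and is doubly periodic together with its coloring. A {\bf dimer configuration} is a perfect matching of $G^*$, and $\II_e$ is the indicator that it contains the edge $e$. The {\bf critical weight} of $e$ is the length of the dual edge.

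The liquid ergodic Gibbs measures for these weights form a family $(\mu_\zeta)$ indexed by the upper half-plane $\HH$. The parameter $\zeta$ is a coordinate for the magnetic field of \cite{KOS}, and we call it the {\bf field}. The measure of minimal free energy is $\mu_i$. De Tili\`ere \cite[Theorem 1]{dT} showed that under $\mu_i$ the height function converges to $1/\sqrt\pi$ times a Gaussian free field. Her proof rests on Kenyon's local formula, which needs the weights to be exactly critical. We ask what remains true when they are not.

\subsubsection{Perturbed weights}

A {\bf perturbation} is any finitely supported real function $t$ on the edges of $G^*$. Multiplying the weight of each edge $e$ by $\exp(t_e)$ turns $\mu_\zeta$ into the measure $\mu^t_\zeta$ whose density with respect to $\mu_\zeta$ is proportional to $\exp(\sum_e t_e\II_e)$. Fix $p\in(1,2)$, and define the {\bf size} of $t$ by
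\[
\cE(t)=\sum_e\min(|t_e|,|t_e|^p).
\]
We consider one perturbation $t^\eps$ for each mesh $\eps$. A window of macroscopic size contains of the order of $\eps^{-2}$ edges.

\subsubsection{Height function and Gaussian free field}

The {\bf height function} $h$ is defined on vertices of $G$ and vanishes at a fixed vertex $v_0$. Along an edge with a black face on its left and dual edge $e$, it increases by $\mu_i(e)-\II_e$. We write $\bar h$ for $h$ minus its mean under the measure considered. For a smooth, compactly supported $\varphi$ of mean $0$, set
\[
H^\eps\varphi=\eps^2\sum_{v\in V(G)}a(v^*)\,\varphi(\eps v)\,\bar h(v),
\]
where $a(v^*)$ is the area of the dual face of $v$.

Each field $\zeta$ comes with an invertible real-linear map $L_\zeta$ of the plane (Section \ref{s:inverse}), and $L_i$ is a similarity. Let $F_\zeta$ be the {\bf Gaussian free field} with covariance
\[
\cG_\zeta(x,y)=-\tfrac1{2\pi}\log|L_\zeta(x-y)|.
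\]
Thus $F_i$ is the usual Gaussian free field of the plane. Put
\[
\cG_\zeta(x,y;x',y')=\cG_\zeta(x,x')+\cG_\zeta(y,y')-\cG_\zeta(x,y')-\cG_\zeta(y,x').
\]

\subsubsection{Statement of result}

We say that a convergence holds {\bf for most fields} if there are sets $Z_\eps\subset\HH$ with the following two properties. For every compact $U\subset\HH$, the area of $U\setminus Z_\eps$ tends to $0$. The convergence holds under $\mu^{t^\eps}_{\zeta_\eps}$ along every sequence $\eps\to0$ and $\zeta_\eps\in Z_\eps$ with $\zeta_\eps\to\zeta\in\HH$.

\begin{thm}\label{t:moments}
Suppose that $\cE(t^\eps)=o(\eps^{-2})$. Let $x_1,y_1,\dots,x_k,y_k$ be distinct points, and let $x_j^\eps,y_j^\eps$ be vertices of $G$ with $\eps x_j^\eps\to x_j$ and $\eps y_j^\eps\to y_j$. Then, for most fields,
\begin{equation}\label{e:wick}
\EE\prod_{j=1}^k\big(\bar h(y_j^\eps)-\bar h(x_j^\eps)\big)\longrightarrow
\sum_{\text{\rm pairings}}\ \prod_{\{j,l\}}\frac1\pi\,\cG_\zeta(x_j,y_j;x_l,y_l).
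\end{equation}
The sum is over the pairings of $\{1,\dots,k\}$, and is $0$ for odd $k$.
\end{thm}

\begin{thm}\label{t:law}
Suppose that $\cE(t^\eps)=o(\eps^{-4/3}/\log^2\eps)$. Then, for most fields, $(H^\eps\varphi_1,\dots,H^\eps\varphi_k)$ converges in law to $\frac1{\sqrt\pi}(F_\zeta\varphi_1,\dots,F_\zeta\varphi_k)$ for all $\varphi_1,\dots,\varphi_k$. If $t^\eps=0$, one can take $Z_\eps=\HH$.
\end{thm}

\noindent$\bullet$ The case $t^\eps=0$, $\zeta_\eps=i$ of Theorem \ref{t:law} is de Tili\`ere's theorem. In general one can choose $\zeta_\eps\in Z_\eps$ tending to $i$, so a vanishing magnetic field restores exactly her limit.

\smallskip\noindent$\bullet$ No periodicity, regularity or randomness is assumed. In Theorem \ref{t:moments} one may multiply all the weights of a macroscopic window by arbitrary factors that are uniformly $1+o(1)$, or multiply a vanishing fraction of them by bounded factors. In Theorem \ref{t:law} one may multiply by bounded factors the weights of any $\eps^{-a}$ edges, $a<4/3$, for example those along finitely many smooth curves.

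\smallskip\noindent$\bullet$ Kenyon's theorem \cite{K01} and that of \cite{dT} have been extended to periodic weights \cite{KOS}, to isoradial double graphs with boundary \cite{Li}, to Temperleyan graphs \cite{BLR}, and to weak translation invariant interactions \cite{GMT}. The closest result to Theorem \ref{t:moments} is that of Chelkak, Laslier and Russkikh \cite[Theorem 1.4]{CLR}. They obtain height correlations on general weighted graphs, given a t-embedding with small origami map, non-degeneracy conditions on its faces, and a priori bounds on the inverse Kasteleyn matrix and near the boundary. Our hypothesis concerns the weights alone. Smooth variations of the weights are studied in \cite{Dub}. Near-critical perturbations, which lead to the sine-Gordon model at a tuned field, are studied in \cite{BMR}.

\smallskip\noindent$\bullet$ The proof is an analysis in the variable $\zeta$. Lemma \ref{l:dbar} is a dimer version of the $\db$-method of inverse scattering and of its Plancherel identity \cite{BC,NRT}. Deducing a statement for most values of a spectral parameter from such an identity follows \cite{DK}. The last step, from the inverse Kasteleyn operator to the moments, follows \cite{K01,dT}.

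\subsection{The case of random weights}

\begin{cor}\label{c:random}
Let $(\xi_e)$ be random variables with uniformly bounded second moments. Let $t^\eps_e=\lambda_\eps\xi_e$ within distance $R/\eps$ of the origin, for some fixed $R$, and $t^\eps_e=0$ elsewhere. Let $\zeta$ be independent of $(\xi_e)$, with an absolutely continuous law.

If $\lambda_\eps\to0$, the quenched moments converge as in \eqref{e:wick}, in probability. If $|\lambda_\eps|\le\eps^{1/3+\delta}$ for some $\delta>0$, the quenched law of $H^\eps$ converges in probability to that of $F_\zeta/\sqrt\pi$.
\end{cor}

\subsection{Optimality}

One would like convergence in law, at every field, under the hypothesis of Theorem \ref{t:moments}. Both of these strengthenings are false.

\begin{thm}\label{t:sharp}\
\begin{enumerate}
\item For every $\delta>0$ and every closed disc $U\subset\HH$, there are four points and perturbations with $\cE(t^\eps)\le\delta\eps^{-2}$ such that the two sides of \eqref{e:wick}, for $k=2$, stay a fixed distance apart on half of $U$.
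\item For every $\zeta$, there are perturbations with $\cE(t^\eps)=O(\eps^{-3/2}|\log\eps|)$ for which \eqref{e:wick} fails at the field $\zeta$.
\item Let $G^*$ be the square lattice and $a>8/5$. There are perturbations with $\cE(t^\eps)=O(\eps^{-a})$ such that $H^\eps\varphi$ is not tight, for any $\zeta_\eps\to\zeta\in\HH$ and any $\varphi$ with $\varphi(0)\neq0$.
\end{enumerate}
\end{thm}

The threshold for correlation functions is therefore exactly $\eps^{-2}$. The threshold exponent for convergence in law lies between $4/3$ and $8/5$, and we do not determine it. Nor do we know whether Corollary \ref{c:random} holds at every fixed field when the $\xi_e$ are i.i.d.

\subsection{Outline of the paper}

\begin{itemize}
\item Section \ref{s:gibbs}: the perturbed measures, their $\db$-equations, and the sum rule.
\item Section \ref{s:cauchy}: construction of a Cauchy kernel for these equations, and its distortion estimate.
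\item Section \ref{s:asym}: asymptotics of the perturbed exponentials and inverse Kasteleyn operator.
\item Section \ref{s:proof}: proof of Theorems \ref{t:moments} and \ref{t:law}, and of Corollary \ref{c:random}.
\item Section \ref{s:sharp}: proof of Theorem \ref{t:sharp}.
\end{itemize}

\section{Gibbs measures for perturbed isoradial dimer models}\label{s:gibbs}

\subsection{Kasteleyn operator and discrete exponentials}

An edge $wb$ of $G^*$, with $w$ white and $b$ black, is a diagonal of a unit rhombus. Let $w,v,b,v'$ be its vertices in counterclockwise order. After rotating the plane, we can write
\[
v-w=b-v'=\frac{\alpha-i}{\alpha+i},\qquad v'-w=b-v=\frac{\beta-i}{\beta+i},
\]
with $\alpha\ne\beta$ real. Let $\Theta$ be the finite set of all these numbers. Define $K(w,b)=\beta-\alpha$. Define real rational functions $E_x(u)$, for $x$ a vertex of $G$ or $G^*$, by $E_{v_0}=1$ and
\[
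E_v=\frac{E_w}{u-\alpha},\qquad E_{v'}=\frac{E_w}{u-\beta},\qquad E_b=\frac{E_w}{(u-\alpha)(u-\beta)}.
\]
These are Kenyon's Dirac operator and discrete exponentials \cite{K02}, in a real gauge. The alternating product of $K$ around a face of degree $2l$ has sign $(-1)^{l+1}$. The column vector $E=(E_b)$ and the row vector $E^{-1}=(1/E_w)$ satisfy $KE=0$ and $E^{-1}K=0$.

Two vertices of $G^*$ of the same color are {\bf consecutive} if they are two steps apart on the boundary of a face of $G^*$.

\subsection{Inverse Kasteleyn operator}\label{s:inverse}

The following statement collects known results; see \cite{K02}, \cite[\S5]{KO}, \cite[\S4]{KOS} and \cite[\S8.1]{BCdT}.

\begin{thm}\label{t:known}
There are real periodic inverses $K_\zeta^{-1}$ of $K$, $\zeta\in\HH$, with the following properties.
\begin{enumerate}
\item $\partial_\zeta K^{-1}_\zeta(b,w)=\frac1{2\pi i}E_b(\zeta)/E_w(\zeta)$.
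\item $\mu_\zeta(w_1b_1,\dots,w_kb_k)=\prod_jK(w_j,b_j)\det\big(K_\zeta^{-1}(b_j,w_l)\big)$. The probability $\mu_\zeta(wb)$ is the harmonic measure, seen from $\zeta$, of the positively oriented arc of $\hat\RR=\RR\cup\{\infty\}$ from $\alpha$ to $\beta$. The arcs of the edges at a vertex partition $\hat\RR$, in cyclic order.
\item $K_\zeta^{-1}$ is the Fourier inverse of \cite{KOS}, for the magnetic field given by the multipliers of $|E(\zeta)|$. For all but finitely many $\zeta$, the characteristic polynomial has two simple zeros on the corresponding torus. For these $\zeta$, the inverses of the four Kasteleyn matrices converge entrywise to $K_\zeta^{-1}$ along a sequence of toroidal quotients.
\item Locally uniformly in $\zeta$, $E_x'(\zeta)/E_x(\zeta)=L_\zeta(x)+O(1)$ with $L_\zeta$ real-linear and invertible, and $L_i(x)=\bar x/2i$. As $|b-w|\to\infty$,
\[
K_\zeta^{-1}(b,w)=\frac1\pi\Im\frac{E_b(\zeta)/E_w(\zeta)}{L_\zeta(b-w)}+O\Big(\frac{|E_b(\zeta)/E_w(\zeta)|}{|b-w|^2}\Big).
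\]
\end{enumerate}
\end{thm}

Define
\[
\Lambda_\zeta(t)=\log\EE_{\mu_\zeta}\exp\sum_et_e(\II_e-\mu_\zeta(e)).
\]
It is convex in $t$, and non-negative by Jensen's inequality.

\begin{lem}\label{l:laplace}
For all but finitely many $\zeta$, $\Lambda_\zeta(t)\le C_\zeta\,\cE(t)$.
\end{lem}

\begin{proof}
Edges with $|t_e|>1$ change $\Lambda_\zeta$ by at most the sum of their $|t_e|$, so we may suppose that all $|t_e|\le1$. Let $x_e=\exp(t_e)-1$. Then $\EE_{\mu_\zeta}\exp\sum t_e\II_e=\det(I+x\mathcal K)$, where
\[
\mathcal K(wb,w'b')=K(w,b)K_\zeta^{-1}(b,w')\,|E_{w'}(\zeta)/E_w(\zeta)|.
\]
By Theorem \ref{t:known}(3), $\mathcal K$ is a block Fourier multiplier whose symbol is in $L^p$. Factor the symbol into two $L^{2p}$ symbols. The Kato--Seiler--Simon inequality \cite[Ch.~4]{Si} then bounds the Schatten $p$-norm of $|x|^{1/2}\mathcal K|x|^{1/2}$ by $C\|x\|_p$. Weyl's inequality and the bound $\log|1+z|\le\Re z+C|z|^p$ give
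\[
\log\det(I+x\mathcal K)\le\sum_e x_e\mu_\zeta(e)+C\|x\|_p^p.
\]
We conclude because $|x_e-t_e|\le|t_e|^p$.
\end{proof}

\subsection{Perturbed operator and sum rule}

Let $K^t(w,b)=\exp(t_{wb})K(w,b)$ and $V=K^t-K$. The determinant
\[
D=\det(I+K_\zeta^{-1}V)=\EE_{\mu_\zeta}\exp\sum_e t_e\II_e
\]
is bounded above and below uniformly in $\zeta$. With $R=(I+K_\zeta^{-1}V)^{-1}$ and $\tilde R=(I+VK_\zeta^{-1})^{-1}$, define
\[
A_\zeta=RK_\zeta^{-1}=K_\zeta^{-1}\tilde R,\qquad f=RE,\qquad g=E^{-1}\tilde R,\qquad s=\tfrac1{2\pi i}\,\bar E^{-1}Vf.
\]
These are real-analytic functions of $\zeta$. We call $f_b$ and $g_w$ the {\bf perturbed exponentials}. The operator $A_\zeta$ is a real inverse of $K^t$. Taking ratios of determinants shows that $\mu_\zeta^t$ is given by the formula of Theorem \ref{t:known}(2), with $K^t$ and $A_\zeta$ in place of $K$ and $K_\zeta^{-1}$.

\begin{lem}\label{l:dbar}
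With derivatives taken in $\zeta$,
\begin{equation}\label{e:dbar}
\partial A(b,w)=\frac{f_bg_w}{2\pi i},\qquad \db f_b=s\bar f_b,\qquad \db g_w=-\bar s\,\bar g_w,\qquad \partial\db\Lambda_\zeta(t)=-|s|^2.
\end{equation}
For every compact $U_0\subset\HH$ there is a constant $C$, independent of $t$, such that
\begin{equation}\label{e:sumrule}
\int_{U_0}|s|^2\le C\,\cE(t).
\end{equation}
\end{lem}

\begin{proof}
We have $\partial K^{-1}=\frac1{2\pi i}E\,E^{-1}$ and $\db K^{-1}=-\frac1{2\pi i}\bar E\,\bar E^{-1}$, both of rank one. Moreover $R$, $\tilde R$ and $VR=\tilde RV$ are real. The first three identities now follow from
\[
\partial A=R\,(\partial K^{-1})\tilde R,\qquad \db f=-R\,(\db K^{-1})Vf,\qquad \db g=-gV(\db K^{-1})\tilde R.
\]
Next, $\partial\log D=\frac1{2\pi i}E^{-1}Vf$, so that $\db\partial\log D=\frac s{2\pi i}E^{-1}V\bar f=-|s|^2$. The difference $\log D-\Lambda$ is harmonic, which gives the fourth identity.

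Pick $\zeta_0$ as in Lemma \ref{l:laplace}, and a relatively compact disc of $\HH$ containing $\zeta_0$ and $U_0$. Since $\Lambda\ge0$, Green's formula in this disc gives $\Lambda_{\zeta_0}(t)\ge c\int_{U_0}|s|^2$.
\end{proof}

We also need qualitative information near the real axis. All formulas keep their form under $u\mapsto-1/u$, provided $E_b,1/E_w,f,g$ are multiplied by $u$ and $s$ by $|u|^2$. We use this to treat $\infty$ as an ordinary boundary point.

\begin{lem}\label{l:boundary}
The functions $f_b,g_w$ extend smoothly to $\hat\RR\setminus\Theta$, and are real there. On $\HH$, with constants depending on $t,b,w$,
\[
|f_b|\le C|E_b|,\qquad |g_w|\le C/|E_w|,\qquad |s|\le C/\dist(\cdot,\Theta).
\]
\end{lem}

\begin{proof}
By Theorem \ref{t:known}(1), $K_u^{-1}(b,w)$ is a constant plus the imaginary part of a primitive of the real rational function $E_b/\pi E_w$. It is therefore smooth up to $\hat\RR\setminus\Theta$, and constant on each arc of this set. This proves the first claim.

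We show that $K_u^{-1}(b,w)E_{b'}/E_b$ is bounded near each $\alpha\in\Theta$, whenever $b'$ is adjacent to $w$. Let $j$ be the order of $E_b/E_{b'}$ at $\alpha$, so that $E_b/E_w$ has order at least $j-1$. If $j\le0$, integration gives the claim.

If $j\ge1$, then $K_u^{-1}(b,w)=\kappa+O(|u-\alpha|^j)$, and we must show that $\kappa=0$. Let $w'$ be adjacent to $b$. Then $E_{b'}/E_{w'}$ has a pole at $\alpha$. So $K_u^{-1}(b',w')$ is either unbounded near $\alpha$, or non-zero on one of the two arcs ending at $\alpha$. But $K_u^{-1}(b,w)K_u^{-1}(b',w')$ is a constant multiple of the covariance of $\II_{wb'}$ and $\II_{w'b}$, which is bounded and vanishes on the arcs. Hence $\kappa=0$.

Thus $(f_b/E_b)$ solves a finite linear system with bounded coefficients and determinant $D$, and is bounded by Cramer's rule. The bound on $g$ is symmetric. Finally $|s|\le C\sum|E_b/E_w|$, where the sum is over the perturbed edges.
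\end{proof}

\subsection{Sign of two-by-two minors}

\begin{lem}\label{l:sign}
Let $b_1,b_2$ be consecutive, and let $w_1,w_2$ be consecutive. Then $\det(A_\zeta(b_j,w_l))$ does not take both signs as $\zeta$ ranges over $\HH$.
\end{lem}

\begin{proof}
Draw the chords $b_1b_2$ and $w_1w_2$ in the corresponding faces. If they cross, the four vertices are successive on one face. The determinant is then a fixed multiple of the probability of two edges.

Otherwise, add the chords as edges of weights $x$ and $y$ to a large toroidal quotient, with the magnetic field placed on two distant cycles. Extend the Kasteleyn orientation given by the signs of $K$. The partition function is $\frac12\sum_{\theta}\pm\operatorname{Pf}_\theta(x,y)$, a sum of four Pfaffians with signs independent of the weights \cite{CR}. Moreover
\[
\operatorname{Pf}_\theta(x,y)=\operatorname{Pf}_\theta(0,0)\,(1+\epsilon\,xy\,M_\theta).
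\]
Here $M_\theta$ is our minor for the $\theta$-th toroidal inverse, and $\epsilon=\pm1$ depends only on the orientation of the chords. The coefficient of $xy$ in the partition function is non-negative. Hence $\epsilon\sum_\theta\pi_\theta M_\theta\ge0$, where $\sum\pi_\theta=1$ and $|\pi_\theta|\le\frac12$.

By Theorem \ref{t:known}(3), and because $D\neq0$, all four $M_\theta$ converge to $\det(A_\zeta(b_j,w_l))$ along a subsequence. The finitely many remaining $\zeta$ follow by continuity.
\end{proof}

\section{Cauchy kernel in the field parameter}\label{s:cauchy}

In this section $t$ is fixed. Constants may depend on $t$, except in Proposition \ref{p:distortion}. We study the two equations
\[
\text{(B)}\quad\db\Phi=s\bar\Phi,\qquad\qquad\text{(W)}\quad\db\Psi=-\bar s\,\bar\Psi .
\]
A product or ratio $Y$ of two solutions satisfies $|\db Y|\le2|s||Y|$.

We use the {\bf similarity principle} \cite{Ve}: on a disc, a function with $|\db Y|\le2|s||Y|$ factors as $Y=e^\omega Y_0$. Here $Y_0$ is holomorphic away from the isolated singularities of $Y$, and $\omega(u)=\frac1\pi\int\frac{q(y)}{u-y}dy$ is the Cauchy transform of a function $q$ supported in the disc, with $|q|\le2|s|$.

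If $\Phi$ solves (B) and $\Psi$ solves (W), then $\db(\Phi\Psi)$ is purely imaginary, so the form $\frac1\pi\Im(\Phi\Psi\,du)$ is closed. We call its primitive $P$ the {\bf potential} of $\Phi\Psi$. It satisfies $2\pi i\,\partial P=\Phi\Psi$ and
\begin{equation}\label{e:elliptic}
|\Delta P|\le4|s||\nabla P|.
\end{equation}
For example, $p_e(u)=\mu_u^t(e)$ is the potential of $K^t(w,b)f_bg_w$ when $e=wb$. The density of $\mu_u^t$ is bounded above and below, so
\begin{equation}\label{e:pe}
p_e\asymp\mu_u(e),\qquad 1-p_e\asymp1-\mu_u(e).
\end{equation}

\subsection{Maximum principle and non-vanishing}

\begin{lem}\label{l:max}
Let $O\subset\HH$ be open, and let $P\in W^{2,2}_{\rm loc}(O)$ be bounded and satisfy \eqref{e:elliptic}. If $\limsup P\le0$ at every point of $\partial O\setminus\Theta$, then $P\le0$.
\end{lem}

\begin{proof}
The function $P$ solves a linear equation whose drift is bounded by $M/r$, in polar coordinates $(r,\phi)$ around $\alpha\in\Theta$. Let $\psi=2e^{2M\pi}-e^{2M\phi}$. Then $\psi>0$ and $\psi''+M|\psi'|<0$ on $[0,\pi]$, so $r^{\delta}\psi$ and $r^{-\delta}\psi$ are supersolutions for small $\delta$. Near $\alpha$ we get $P\le Cr^\delta\psi+\delta'r^{-\delta}\psi$ for every $\delta'>0$. Hence $\limsup P\le0$ at $\alpha$ as well, and the usual maximum principle applies.
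\end{proof}

\begin{lem}\label{l:nonzero}
On $\HH$ we have $|f_b|\ge c|E_b|$ and $|g_w|\ge c/|E_w|$. If $b_1,b_2$ are consecutive, then $f_{b_1}/f_{b_2}$ is never real. The same holds for $g_{w_1}/g_{w_2}$.
\end{lem}

\begin{proof}
We adapt the Rad\'o--Kneser argument. Let $e_j=wb_j$ be successive edges at $w$, and let $P=c_1p_{e_1}+c_2p_{e_2}$ with $(c_1,c_2)\in\RR^2\setminus\{0\}$. By \eqref{e:pe}, its boundary values are $c_1$, $c_2$ and $0$, on three arcs. Suppose that $P$ has a critical point $u_0$, with value $\ell$. By the similarity principle, $P-\ell$ has at least four sectors of alternating signs at $u_0$.

Changing the sign of $P$ if necessary, at most one of the three arcs carries a value larger than $\ell$. By Lemma \ref{l:max}, every component of $\{P>\ell\}$ reaches that arc, so $\{P>\ell\}$ is connected. A curve joining two positive sectors then encloses a negative one, which contradicts the maximum principle. So $\partial P$ never vanishes. This gives $g_w\ne0$ and $f_{b_1}/f_{b_2}\notin\RR$. The other color is symmetric.

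For the lower bounds, let $e=wb$ and $q=\partial p_e/\partial\mu_u(e)$. By Lemma \ref{l:boundary}, $q$ is bounded, and it suffices to bound $|q|$ from below. It has no zero, and $|\db q|\le C|q|/\Im u$. Suppose that $q(u_j)\to0$. By the similarity principle and Harnack's inequality, $q\to0$ uniformly on hyperbolic discs of any fixed radius around $u_j$.

Say $\mu_{u_j}(e)\le\frac12$; otherwise argue with $1-p_e$. Follow the gradient line of $\mu_u(e)$ until this function has been multiplied by a small $\delta$. This takes a hyperbolic length $O(\log1/\delta)$, so $p_e$ changes by $o(\mu_{u_j}(e))$. For small $\delta$ this contradicts \eqref{e:pe}.
\end{proof}

\subsection{Construction of the kernel}

Let $x$ be a vertex of $G$ or $G^*$. Let $\cB_x$ be the real vector space of solutions of (B) with finitely many simple poles in $\HH$, which are continuous and real on $\hat\RR\setminus\Theta$, and are $O(E_x)$ near $\Theta$. Define $\cW_x$ in the same way, with (W) and $1/E_x$. In a rhombus $w,v,b,v'$,
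\[
\cB_w\subset\cB_v\subset\cB_b\ni f_b,\qquad \cW_b\subset\cW_v\subset\cW_w\ni g_w .
\]

\begin{lem}\label{l:residue}
Let $\Phi\in\cB_x$ and $\Psi\in\cW_y$. Suppose that $E_x/E_y$ and $\Phi\Psi$ have only simple poles. Then the potential of $\Phi\Psi$ is bounded near $\Theta$, and is constant along $\hat\RR$ except for jumps at the poles of $E_x/E_y$. These jumps add up to $2\sum\Re\operatorname{Res}(\Phi\Psi)$.

If $\Phi\Psi$ has no pole and there is no jump, then $\Phi=0$ or $\Psi=0$. In particular, this holds if $\Phi\Psi$ has no pole and $E_x/E_y$ has at most one.
\end{lem}

\begin{proof}
The product $\Phi\Psi$ is real on the boundary and is $O(E_x/E_y)$ near $\Theta$. The first statement follows by integrating over small half-circles and using Stokes' formula. In the second, the potential is bounded with constant boundary values, so it is constant by Lemma \ref{l:max}.
\end{proof}

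\begin{lem}\label{l:green}
For every white vertex $w$ and every $u'\in\HH$, the space $\cB_w$ contains a function whose only pole is $u'$, with non-zero residue in $i\RR/g_w(u')$. The same holds for $\cW_b$ and $f_b$.
\end{lem}

\begin{proof}
For a real function $P$, the function $\Phi=2\pi i\,\partial P/g_w$ solves (B) if and only if $\pi\,\partial\db P=\Im(s\bar\Phi g_w)$. This is a linear elliptic equation for $P$, with smooth drift bounded by $4|s|$. It is solved by $p_e$ and $1-p_e$ for every edge $e$ at $w$.

Take its Green functions with pole $u'$ in discs exhausting $\HH$, normalized to have maximum $1$ on a small circle around $u'$. Outside this circle they are at most $C\min(p_e,1-p_e)$. By Harnack's inequality, a subsequence converges to a positive solution $\Gamma$ on $\HH\setminus\{u'\}$.

Since $w$ has degree at least $3$, each boundary point differs from both endpoints of the arc of some edge at $w$. So \eqref{e:pe} gives $\Gamma\le C\Im u$ near the boundary. Interior estimates then bound $\nabla\Gamma$ near the boundary. Boundary regularity \cite[Ch.~9]{GT} shows that $i\partial\Gamma$ is continuous and real on $\hat\RR\setminus\Theta$.

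Inside the small circle, $\Gamma$ is a regular solution plus a multiple of the Green function of the small disc. The multiple is non-zero by the maximum principle. So $\partial\Gamma$ has a simple pole at $u'$, whose residue is real because $\Gamma$ is single-valued. By Lemma \ref{l:nonzero}, $2\pi i\,\partial\Gamma/g_w$ is the required function.
\end{proof}

\begin{prop}\label{p:kernel}
Let $v$ be a vertex of $G$, $u'\in\HH$ and $c\in\mathbb C$. There is a unique $\Omega_v(\cdot\,;u',c)\in\cB_v$ with residue $c$ at $u'$ and no other pole. Likewise there is a unique $\Omega_v^*(\cdot\,;u',c)\in\cW_v$. They have the following properties.
\begin{enumerate}
\item In a rhombus $w,v,b,v'$,
\[
\Omega_v(u;u',c)-\Omega_{v'}(u;u',c)=2\Re(c\,g_w(u'))\,K^t(w,b)f_b(u).
\]
\item $\max_{|c|=1}|\Omega_v(u;u',c)|=\max_{|c|=1}|\Omega_v^*(u';u,c)|$.
\item If $c\ne0$, then $\Omega_v(\cdot\,;u',c)$ has no zero in $\HH$. If $b$ is a black face at $v$, the ratio $\Omega_v(\cdot\,;u',c)/f_b$ takes each real value at no more than one point of $\HH$.
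\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{l:green} to two consecutive white faces at $v$. By Lemma \ref{l:nonzero} the two residues span $\mathbb C$ over $\RR$, which gives existence. For uniqueness, apply Lemma \ref{l:residue} to the product of a pole-free element of $\cB_v$ with $g_w$.

1. Let $\kappa=2\Re(c\,g_w(u'))$. By Lemma \ref{l:residue}, the potential of $\Omega_vg_w$ has a single jump, equal to $\kappa$, at $\alpha$. That of $\Omega_{v'}g_w$ has the same jump at $\beta$. The function $p_{wb}$ jumps by $1$ at $\alpha$ and by $-1$ at $\beta$. So the product of $\Omega_v-\Omega_{v'}-\kappa K^t(w,b)f_b$ with $g_w$ has neither pole nor jump, and vanishes.

2. Lemma \ref{l:residue} with $x=y=v$ gives $\Re(c\,\Omega_v^*(u';u,c'))+\Re(c'\,\Omega_v(u;u',c))=0$. Maximize over $|c|=|c'|=1$.

3. Suppose that $\Phi=\Omega_v$ vanishes at $u_1$. Let $\Psi$ range over the two-dimensional space of the $\Omega^*_v(\cdot\,;u_1,c')$. The only possible pole of $\Phi\Psi$ is $u'$, so $\Re(c\Psi(u'))=0$ by Lemma \ref{l:residue}. Hence some $\Psi\neq0$ vanishes at $u'$. Then $\Phi\Psi$ has no pole, which contradicts Lemma \ref{l:residue}.

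If $\Phi=\Omega_v-\tau f_b\in\cB_b$, with $\tau$ real, vanishes at two points $u_1\ne u_2$, argue in the same way. This time $\Psi$ ranges over the span of the two elements of $\cW_b$ with poles $u_1$ and $u_2$ given by Lemma \ref{l:green}.
\end{proof}

Let $\gamma$ be a path of $G$ from $v'$ to $v$. For each edge $e=wb$ dual to an edge of $\gamma$, let $\epsilon_e=1$ if $b$ is on the left, and $\epsilon_e=-1$ otherwise. Extend $f,g$ by $f(\bar u)=\overline{f(u)}$ and $g(\bar u)=\overline{g(u)}$, and set
\[
X_\gamma=\sum_e\epsilon_e\II_e,\qquad \Omega_\gamma(u,u')=\sum_e\epsilon_eK^t(w,b)f_b(u)g_w(u').
\]
Then $h(v)-h(v')+X_\gamma$ is deterministic, and
\begin{equation}\label{e:path}
\begin{gathered}
2\pi i\,\partial\,\EE_{\mu_u^t}X_\gamma=\Omega_\gamma(u,u),\\
(\Omega_v-\Omega_{v'})(u;u',c)=c\,\Omega_\gamma(u,u')+\bar c\,\Omega_\gamma(u,\bar u').
\end{gathered}
\end{equation}
The functions $\Omega_\gamma(u,u)$ and $\Omega_\gamma(u,\bar u)$ correspond to the increments of the t-embedding and origami map of \cite{KLRR,CLR}. We do not use that theory.

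\subsection{Distortion estimate}

Write $I_r(u)=\int_{|y-u|<r}|s(y)|\,|y-u|^{-1}dy$. The mean of $|y-\cdot|^{-1}$ over $B(u,r)$ is at most $C/|y-u|$. Therefore
\begin{equation}\label{e:meanI}
\text{the mean of $I_{r'}$ over $B(u,r)$ is at most }CI_{r+r'}(u).
\end{equation}

\begin{prop}\label{p:distortion}
Let $b$ be a black face at $v$, let $c\ne0$, and write
\[
\Omega_v(u;u',c)=\frac c{u-u'}\,\frac{f_b(u)}{f_b(u')}\,Q(u).
\]
If $3\rho<\Im u'$ and $|u-u'|\le\rho/2$, then
\[
|\log Q(u)|\le C\Big(\frac{|u-u'|}\rho+I_{2\rho}(u)+I_{2\rho}(u')\Big),
\]
where $C$ is an absolute constant. The same holds for $\Omega_v^*$ and $g_w$.
\end{prop}

\begin{proof}
Rescale so that $u'=0$ and $\rho=1$. Multiply $c$ by a positive number so that $\Omega_v/f_b=e^{i\vartheta}Q/u$. Let $J=1+I_2(0)$, and let $\langle\cdot\rangle_r$ denote the mean over $B(0,r)$.

For $\tau\in[-1,1]$, the function $Q_\tau=Q-\tau e^{-i\vartheta}u$ satisfies $|\db Q_\tau|\le2|s||Q_\tau|$. So $Q_\tau=e^{\omega_\tau}Y_\tau$ on the unit disc, with $Y_\tau$ holomorphic and $|\omega_\tau|\le I_2$. By Proposition \ref{p:kernel}(3), $Y_0$ has no zero, and $Y_\tau$ vanishes at no more than one point. A multiple zero would make $\tau$ a critical value of $\Re(\Omega_v/f_b)$. By Sard's theorem the zero is therefore simple for almost every $\tau$.

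Jensen's formula and \eqref{e:meanI} give, for $r<1$,
\[
\langle\log|Q_\tau|\rangle_1\le\langle\log|Q_\tau|\rangle_r+\log(1/r)+CJ.
\]
We average over $\tau$, as in Cartan's identity. The mean of $\log|Q_\tau|$ over $\tau$ is $\log\max(|Q|,|u|)+O(1)$. Hence
\[
\langle\log^+|Y_0|\rangle_1\le\langle\log^+|Y_0|\rangle_r+\log(1/r)+CJ.
\]
The function $\log|Y_0|$ is harmonic, and is $O(J)$ at $0$ because $Q(0)=1$. Let $M=\langle|\log|Y_0||\rangle_1$. For $r\le\frac12$ we have
\[
M\le2\langle\log^+|Y_0|\rangle_1+CJ,\qquad \langle\log^+|Y_0|\rangle_r\le CrM+CJ.
\]
Taking for $r$ a small absolute constant yields $M\le CJ$. So $|\log Y_0(u)-\log Y_0(0)|\le CJ|u|$ for $|u|\le\frac12$, and the claim follows.
\end{proof}

\section{Asymptotics of the inverse Kasteleyn operator}\label{s:asym}

We now let $t=t^\eps$ vary. Fix a small closed disc $U_0\subset\HH$ and a much smaller concentric square $U$, which we may shrink finitely many times. From now on $I_r$ is defined with $\sigma=|s|1_{U_0}$ in place of $|s|$. Set $S=(1+\cE(t))^{1/2}$, so that $\|\sigma\|_2\le CS$ by \eqref{e:sumrule}.

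Let $n=n_\eps$ be a scale with $S=o(n)$. Constants no longer depend on $t$, and all estimates are uniform in the vertices involved.

\subsection{Maximal functions}

Let $\mathsf M$ be the Hardy--Littlewood maximal operator, and let $\mathsf M'$ be the maximal operator over rectangles parallel to the axes. Define
\[
m=1+(\mathsf M\sigma^2)^{1/2}+(\mathsf M'\sigma^{3/2})^{2/3}.
\]
For the Cauchy transform $\omega$ of a function $q$ with $|q|\le2\sigma$, define
\[
\xi_r(\zeta)=-\frac1\pi\int_{|y-\zeta|>2r}\frac{q(y)}{(y-\zeta)^2}dy,\qquad\omega^*=\sup_r|\xi_r|.
\]
The operator $\mathsf M$ is of weak type $(1,1)$, $\mathsf M'$ is bounded on $L^{4/3}$, and the maximal Beurling transform is bounded on $L^2$ \cite{St}. Therefore
\begin{equation}\label{e:weak}
|\{\zeta\in U:m+\omega^*>\lambda\}|\le CS^2/\lambda^2,\qquad\|m+\omega^*\|_{L^1(U)}\le CS.
\end{equation}
The {\bf cross} of $\zeta$ is the union of the horizontal and vertical lines through $\zeta$.

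\begin{lem}\label{l:cauchy}
Let $\zeta\in U$ and $|u-\zeta|\le r$, and evaluate $m$ and $\xi_r$ at $\zeta$.
\begin{enumerate}
\item If $u$ is on the cross of $\zeta$, then $I_r(u)\le Crm$.
\item $|\omega(u)-\omega(\zeta)-\xi_r(u-\zeta)|\le C(I_{3r}(u)+rm)$, and $\|\nabla(\omega-\xi_ru)\|_{L^2(B(\zeta,r))}\le Crm$.
\item $|\xi_r-\xi_{r'}|\le Cm(1+|\log(r/r')|)$, and $\xi_r=0$ for $r\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
The disc $B(u,2^{-j}r)$ lies in a rectangle that contains $\zeta$ and whose area is $O(2^j)$ times larger. So the mean of $\sigma$ on this disc is at most $C2^{2j/3}m$. Multiplying by $2^{-j}r$ and summing over $j$ gives (1).

For (2), split $q$ at $|y-\zeta|=2r$. The transform of the outer part has derivative $\xi_r+O(m)$ on $B(\zeta,r)$. The transform of the inner part is $O(I_{3r})$, and its gradient has $L^2$ norm $O(\|q\|_{L^2(B(\zeta,2r))})$.

For (3), sum over dyadic annuli.
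\end{proof}

\subsection{Asymptotics of the perturbed exponentials}

By Lemma \ref{l:nonzero}, we can write $\log(f_b/f_{b'})=\omega+\eta$ on $U_0$. Here $\omega$ is a Cauchy transform as above, and $\eta$ is holomorphic. We decompose $\log(f_bg_w)$ in the same way.

\begin{prop}\label{p:exp}
For $\log(f_b/f_{b'})$ and $u\in U$,
\[
\eta'(u)=L_u(b-b')+o(n+|b-b'|).
\]
For $\log(f_bg_w)$, the same holds with $w$ in place of $b'$. Moreover, for every edge $wb$ and every $\zeta\in U$,
\begin{equation}\label{e:edge}
|K^t(w,b)f_b(\zeta)g_w(\zeta)|\le Cm(\zeta).
\end{equation}
\end{prop}

\begin{proof}
Let $d=n+|b-b'|$. A chain of $O(d)$ consecutive black vertices joins $b'$ to $b$. By Lemma \ref{l:nonzero}, $\Im\log(f_b/f_{b'})=O(d)$. Since $\|\omega\|_{L^1(U_0)}\le CS$, both $\eta'$ and $\eta''$ are $O(d)$ on $U$. Let $\gamma$ be a nearly straight path from a vertex $v'$ of $b'$ to a vertex $v$ of $b$.

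\medskip\noindent{\em Step 1: $\|\Omega_\gamma(\zeta,\zeta)-\eta'(\zeta)\|_{L^1(U)}=o(d)$.}
Fix $\zeta$, and put
\[
\lambda=m(\zeta)+\omega^*(\zeta),\quad d_1=d+\lambda,\quad\delta=(\lambda/d_1)^{2/3},\quad\rho=\delta/\lambda,\quad r=\delta\rho/2.
\]
Then $(d_1r)^2\le\delta\le1$. For $|c|=1$, let
\[
Y(u)=\frac{f_{b'}(\zeta)}{f_{b'}(u)}\,(\Omega_v-\Omega_{v'})(u;\zeta,c).
\]
This is a ratio of two solutions of (B), and it has no pole. Let $\Xi=\delta+I_{2\rho}$. Proposition \ref{p:distortion} and Lemma \ref{l:cauchy} give, on $B(\zeta,r)$,
\[
Y(u)=\frac c{u-\zeta}\Big(e^{\eta'(\zeta)(u-\zeta)+O(\Xi(u))}-e^{O(\Xi(u))}\Big).
\]
On this disc write $Y=e^{\omega_1}Y_0$, with $Y_0$ holomorphic, $\omega_1(\zeta)=0$ and $|\omega_1|\le C\Xi$. On the annulus $r/2<|u-\zeta|<r$ we get
\[
|Y_0-c\eta'(\zeta)|\le Cr^{-1}\,\Xi\,e^{C\Xi},
\]
and the mean of $\Xi$ there is $O(\delta)$ by \eqref{e:meanI}. The function $\log|Y_0-c\eta'(\zeta)|$ is subharmonic and the logarithm is concave. Therefore
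\[
|Y(\zeta)-c\eta'(\zeta)|\le C\delta/r=C\lambda^{1/3}d_1^{2/3}.
\]
Take $c=1$ and $c=i$ in \eqref{e:path}, and integrate using \eqref{e:weak}.

\medskip\noindent{\em Step 2: $\|\EE_{\mu_\zeta^t}X_\gamma-\EE_{\mu_\zeta}X_\gamma\|_{L^1(U)}=o(d)$.}
Fix $\delta>0$. Let $X=\sum a_e\II_e$ be the average of $X_{\gamma+x}$ over the periods $x$ with $|x|\le\delta d$. Heights are Lipschitz, so $X-X_\gamma$ has oscillation $O(\delta d)$. The coefficients $a_e$ are at most $C_\delta/d$ in modulus, and only $O(d^2)$ of them are non-zero. For $z=\pm\delta'd$, convexity and Lemma \ref{l:laplace} give
\[
z\big(\EE_{\mu_\zeta^t}X-\EE_{\mu_\zeta}X\big)\le\Lambda_\zeta(t+za)\le C_\zeta\big(S^2+C_\delta\,\delta'^p d^2\big).
\]
Divide by $\delta'd^2$, and let $\eps$, $\delta'$, $\delta$ tend to $0$ in this order. The difference of the means of $X_\gamma$ is thus $o(d)$ for almost every $\zeta$. It is always $O(d)$, so dominated convergence applies.

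\medskip\noindent{\em Step 3: conclusion.}
For $t=0$ the sum $\Omega_\gamma(u,u)$ telescopes to $E_v'/E_v-E_{v'}'/E_{v'}$. By \eqref{e:path} and Steps 1 and 2, the holomorphic function $d^{-1}(\eta'-L_u(b-b'))$ tends to $0$ as a distribution. It therefore tends to $0$ locally uniformly.

It remains to treat $f_bg_w$ when $wb$ is an edge. Combine Proposition \ref{p:kernel}(2) with Proposition \ref{p:distortion} for both kernels, at a fixed $\rho$. This gives
\[
\big|\log|f_bg_w|(u)-\log|f_bg_w|(u')\big|\le C(1+I_1(u)+I_1(u')),\qquad u,u'\in U.
\]
Since $\|I_1\|_{L^1(U)}\le CS$, the corresponding $\eta'$ is $O(S)=o(n)$. A general $f_bg_w$ is a product of the two cases treated.

For \eqref{e:edge}, take $\rho$ of order $1/m(\zeta)$, and $u=\zeta+\rho/2$. By Proposition \ref{p:distortion}, both terms on the left of Proposition \ref{p:kernel}(1), with $u'=\zeta$ and $|c|=1$, are at most $Cm(\zeta)|f_b(u)/f_b(\zeta)|$. Choose $c$ so that $cg_w(\zeta)>0$.
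\end{proof}

\subsection{Bound on the inverse}

The first identity of \eqref{e:dbar} determines $A(b,w)$ up to a constant. We now show that this constant is negligible. Let
\[
Z=\{\zeta\in U:m(\zeta)\le\sqrt{Sn}\}.
\]
By \eqref{e:weak}, $|U\setminus Z|\to0$.

\begin{prop}\label{p:inverse}
If $u\in U$ is on the cross of a point of $Z$, and $d=|b-w|\ge n$, then
\[
|A_u(b,w)|\le e^{o(d)}\,|f_b(u)g_w(u)|.
\]
\end{prop}

\begin{proof}
Call $\zeta\in Z$ {\em good} if $\omega^*(\zeta)\le\sqrt{Sn}$ for the $\omega$ attached to $f_bg_w$. We show that
\begin{equation}\label{e:good}
|A_\zeta(b,w)|\le|f_b(\zeta)g_w(\zeta)|\quad\text{at good points.}
\end{equation}
This is enough. Indeed, by \eqref{e:weak} there is a good point within distance $o(1)$ of $u$, and its cross meets the line of the given cross that contains $u$. This yields a path of length $o(1)$ from the good point to $u$. On this path $\omega=o(d)$ by Lemma \ref{l:cauchy}(1), so $\log|f_bg_w|$ varies by $o(d)$. It remains to integrate \eqref{e:dbar}.

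Fix a good $\zeta$, a white vertex $w'$ consecutive to $w$, and a radius $\rho$ with $1/d\ll\rho\ll1/m(\zeta)$. For each black vertex $b'$, let $\ell_{b'}=\eta'(\zeta)+\xi_{1/d}(\zeta)$, computed for $f_{b'}g_w$. By Proposition \ref{p:exp} and Lemma \ref{l:cauchy}(3),
\begin{equation}\label{e:ell}
\begin{aligned}
\ell_b&=L_\zeta(b-w)+o(d),\\
\ell_{b'}&=L_\zeta(b'-w)+o(|b'-w|+d\log d).
\end{aligned}
\end{equation}
In particular $|b'-w|\le C(|\ell_{b'}|+d\log d)$. Call $b'$ {\em far} if $|\ell_{b'}|\ge|\ell_b|/2$.

\medskip\noindent{\em Step 1: local form of $A$.}
Let $b'$ be far, and put $z=\ell_{b'}(u-\zeta)$. For every non-zero real combination $\tilde g$ of $g_w$ and $g_{w'}$, we claim that
\begin{equation}\label{e:local}
\log\frac{f_{b'}(u)\tilde g(u)}{f_{b'}(\zeta)\tilde g(\zeta)}-z\longrightarrow0\quad\text{in }W^{1,2}(|z|<10).
\end{equation}
For $\tilde g=g_w$ this follows from Lemma \ref{l:cauchy} and \eqref{e:meanI}, because $\eta''=o(|\ell_{b'}|^2)$ by \eqref{e:ell}.

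In general, $\log(\tilde g/g_w)$ has bounded imaginary part, by Lemma \ref{l:nonzero}. On $B(\zeta,\rho)$ it is the sum of two terms. The first is a Cauchy transform, which is $O(I_{2\rho})$ and has gradient $O(\rho m)$ in $L^2$. The second is holomorphic, with derivative $O(1/\rho)$ near $\zeta$. Neither contributes to the limit \eqref{e:local}. The same argument applied to $f_{b''}/f_{b'}$ shows that $\ell_{b''}/\ell_{b'}\to1$ for consecutive far vertices.

Since $g_w(\zeta)$ and $g_{w'}(\zeta)$ span $\mathbb C$ over $\RR$, there is a unique $F_{b'}(u)\in\mathbb C$ such that
\[
A_u(b',\tilde w)=\frac1\pi\Im\Big(F_{b'}(u)\,\frac{f_{b'}(\zeta)g_{\tilde w}(\zeta)}{\ell_{b'}}\Big),\qquad\tilde w\in\{w,w'\}.
\]
By the Moser--Trudinger inequality, the exponential of the left side of \eqref{e:local} tends to $1$ in $L^4$. We integrate \eqref{e:dbar} using Morrey's inequality. The number $\tilde g(\zeta)$ can have any direction, so we obtain
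\[
F_{b'}=a_{b'}+e^z+o(1)\quad\text{uniformly on }|z|<10,\qquad a_{b'}=F_{b'}(\zeta)-1.
\]

\medskip\noindent{\em Step 2: a dichotomy.}
The vector $\mathbf a_{b'}(u)=(A_u(b',w),A_u(b',w'))$ never vanishes. Indeed, its differential is invertible, by \eqref{e:dbar} and Lemma \ref{l:nonzero}. Suppose that $\mathbf a_{b'}(u)=0\ne\mathbf a_{b''}(u)$ for consecutive $b',b''$. Then $\det(\mathbf a_{b'},\mathbf a_{b''})$ changes sign near $u$, contrary to Lemma \ref{l:sign}. So a zero would spread to all black vertices, contrary to $K^tA=I$.

Thus $F_{b'}$ has no zero. By Step 1 and a degree argument, every far $b'$ satisfies $|a_{b'}|<e^{-5}$ or $|a_{b'}|>e^5$.

Consecutive far vertices $b',b''$ satisfy the same alternative. Otherwise, as $z$ runs over $[-i\pi,i\pi]$, one of $F_{b'},F_{b''}$ makes a full turn while the other stays in a narrow cone. Then $\det(\mathbf a_{b'},\mathbf a_{b''})$ changes sign, which again contradicts Lemma \ref{l:sign}.

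\medskip\noindent{\em Step 3: distant vertices satisfy the first alternative.}
Keep $\eps$ fixed and let $b'\to\infty$. Use Theorem \ref{t:known}(4) in the finite sums $A=K^{-1}\tilde R$ and $f=E-K^{-1}Vf$. This gives $f_{b'}/E_{b'}\to1$ and
\[
F_{b'}(\zeta)-\ell_{b'}/L_\zeta(b'-w)\to0.
\]
By \eqref{e:ell}, $|a_{b'}|<1$ for all sufficiently distant $b'$.

\medskip\noindent{\em Step 4: a chain of consecutive far vertices joins $b$ to infinity.}
Choose $\theta\in\{\pm1,\pm i\}$ with $\Re(\theta\ell_b)\ge|\ell_b|/\sqrt2$. Choose $c$ with $\Re(cg_{\tilde w}(\zeta))\ne0$ for all white vertices $\tilde w$. Put $W_v=\Omega_v(\zeta+\theta/|\ell_b|;\zeta,c)$.

Consider the $l$ black faces at a vertex $v$. Each has two sides at $v$. By Proposition \ref{p:kernel}(1), the increments of $W$ from $v$ along these two sides have a real non-zero ratio. The product of the $l$ ratios is $(-1)^l$ times the alternating product of $K^t$ around $v$, and so is negative. Hence $W_v$ lies strictly between its values at two neighbors, and one of them has larger modulus.

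So there is an infinite path, starting at a vertex of $b$, along which $|W|$ increases. Let $b'$ be a black face at a vertex $v$ of this path, with $|\ell_{b'}|\le|\ell_b|$. Proposition \ref{p:distortion}, Lemma \ref{l:cauchy} and \eqref{e:ell} give
\[
\log|W_v|=\Re(\theta\ell_{b'})/|\ell_b|+\text{const}+o(1),
\]
where the constant does not depend on $v$ or $b'$. Comparing with the start of the path shows that $b'$ is far. So all the black faces touching the path are far, and they contain the required chain.

By Steps 2--4, $|a_b|<e^{-5}$. Since $|\ell_b|\to\infty$, this proves \eqref{e:good}.
\end{proof}

\section{Proof of Theorems \ref{t:moments} and \ref{t:law}}\label{s:proof}

We keep the notation of Section \ref{s:asym}, and put $N=1/\eps$. The middle halves of a locally finite family of squares $U$ cover $\HH$. It therefore suffices to construct $Z_\eps$ in the middle half of one square.

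\subsection{Moment formula}

Suppose that $N^{1/2}\le n=o(N)$. Let $\gamma_1,\dots,\gamma_k$, $k\ge2$, be nearly straight paths within distance $O(N)$ of the origin, and put $\Delta_j=n+\operatorname{diam}\gamma_j$. Call the paths {\bf separated} if
\[
\Delta_j+\Delta_l\le\delta_0\dist(\gamma_j,\gamma_l)\qquad(j\ne l),
\]
where $\delta_0$ is a small constant depending on $U_0$.

Choose a black face at each endpoint of each path. We assume that $\zeta=\zeta_\eps\in Z$ lies in the middle half of $U$. We also assume that, for any two chosen faces $b,b'$, the $\omega$ attached to $f_b/f_{b'}$ satisfies
\begin{equation}\label{e:H}
\sup_{r\ge\eps^2}|\xi_r(\zeta)|=o(n).
\end{equation}

\begin{prop}\label{p:cumulant}
For separated paths, the joint cumulant $\Cum(X_{\gamma_1},\dots,X_{\gamma_k})$ under $\mu_\zeta^t$ is $O(1)$.

Suppose in addition that $\zeta_\eps\to\zeta_0$, and that $\eps\gamma_j$ converges to the segment from $x_j$ to $y_j$, these segments being disjoint. Then the cumulant tends to $\frac1\pi\cG_{\zeta_0}(x_1,y_1;x_2,y_2)$ if $k=2$, and to $0$ if $k\ge3$.
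\end{prop}

\begin{proof}
The cumulant is $(-1)^{k-1}$ times a sum over cyclic permutations. The term of the cycle $j\mapsto j+1$ is
\[
T=\sum_{e_1,\dots,e_k}\prod_j\epsilon_{e_j}K^t(w_j,b_j)\,A_\zeta(b_j,w_{j+1}),
\]
where $e_j=w_jb_j$ runs along $\gamma_j$. Let $d_j=\dist(\gamma_j,\gamma_{j+1})$. Since $U$ and $\delta_0$ are small, there is $\theta_j\in\{\pm1,\pm i\}$ such that $\Re(\theta_jL_u(b_j-w_{j+1}))\le-cd_j$ for all $u\in U$ and all such edges.

\medskip\noindent{\em Reduction to an integral.}
For a small fixed $\delta_1$, \eqref{e:dbar} gives
\[
A_\zeta(b_j,w_{j+1})=-\frac1\pi\Im\int_\zeta^{\zeta+\delta_1\theta_j}f_{b_j}g_{w_{j+1}}\,du+A_{\zeta+\delta_1\theta_j}(b_j,w_{j+1}).
\]
Divide by $|f_{b_j}g_{w_{j+1}}(\zeta)|$. By Proposition \ref{p:exp} and Lemma \ref{l:cauchy}(1), the first term becomes at most $e^{o(n)}$. By Proposition \ref{p:inverse}, the second becomes at most $e^{-cn}$. With \eqref{e:edge}, the terms of $T$ containing a second term add up to at most $N^Ce^{-cn}$. Hence
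\begin{equation}\label{e:T}
T=\Big(\frac{-1}{2\pi i}\Big)^k\int\prod_j\Omega_{\gamma_j}(u_j,u_{j-1})\,du_j+o(1).
\end{equation}
Here $u_j$ runs over $[\zeta,\zeta+\delta_1\theta_j]$, and over the complex conjugate segment with the opposite sign.

\medskip\noindent{\em Domination.}
Let $b,b'$ be chosen faces, and let $|y-\zeta|\le r$ with $r\ge\eps^2$. Proposition \ref{p:exp}, Lemma \ref{l:cauchy} and \eqref{e:H} give
\begin{equation}\label{e:ratio}
\log\frac{f_b(y)f_{b'}(\zeta)}{f_{b'}(y)f_b(\zeta)}=\int_\zeta^yL_u(b-b')\,du+o\big((n+|b-b'|)r\big)+O(I_{3r}(y)).
\end{equation}
On the cross of $\zeta$, the last term is $o(nr)$.

Let $\gamma$ be one of the paths, from $v'$ to $v$, and let $b$ be the chosen face at $v$. Let $u,u'$ lie on the cross, and put $r=|u-\zeta|+|u'-\zeta|+1/\Delta$. For $|c|=1$, consider
\[
Y(y)=\frac{f_b(u')}{f_b(y)}\,(\Omega_v-\Omega_{v'})(y;u',c).
\]
By Proposition \ref{p:distortion} and \eqref{e:ratio}, on $B(u,1/\Delta)$ we have
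\[
|Y(y)|\le|y-u'|^{-1}\exp\big(C\Delta r+CI_{Cr}(y)\big).
\]
By the similarity principle, $\log|Y|$ is subharmonic on this disc up to an error $O(I_{2/\Delta})$. Averaging over the disc and using \eqref{e:meanI} gives $|Y(u)|\le C\Delta e^{C\Delta r}$. By \eqref{e:path},
\[
|\Omega_\gamma(u,u')|+|\Omega_\gamma(u,\bar u')|\le C\Delta\,e^{C\Delta(|u-\zeta|+|u'-\zeta|)}\,|f_b(u)/f_b(u')|.
\]
Multiply these bounds around the cycle, and apply \eqref{e:ratio} to the chosen faces of successive paths. If $\delta_0$ is small, the integrand of \eqref{e:T} is bounded by
\[
C\prod_j\Delta_j\exp(-cd_j|u_j-\zeta|),
\]
where $u_j$ is reflected into $\HH$ when necessary. The integral is therefore at most $C\prod_j\Delta_j/d_j\le C$.

\medskip\noindent{\em Limit.}
Let $u=\zeta+\eps\nu$ and $u'=\zeta+\eps\nu'$ lie on the cross, with $\nu\ne\nu'$ fixed. Take $\eps\ll\rho\ll1/m(\zeta)$ in Proposition \ref{p:distortion}. Then $Q\to1$, uniformly in $c$. Fix a chosen face $b$, and let $\chi(u)=f_b(u)\exp(-uL_\zeta(b))$. By \eqref{e:path} and \eqref{e:ratio},
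\[
\eps\,\frac{\chi(u')}{\chi(u)}\,\Omega_{\gamma_j}(u,u')\to\int_{L_{\zeta_0}x_j}^{L_{\zeta_0}y_j}e^{(\nu-\nu')z}dz,\qquad
\eps\,\Big|\frac{\chi(u')}{\chi(u)}\,\Omega_{\gamma_j}(u,\bar u')\Big|\to0.
\]
The factors $\chi$ cancel around the cycle, at least in modulus. By dominated convergence, only two terms of \eqref{e:T} survive: the one with all $u_j$ in $\HH$, and its conjugate. Integrating over the variables $\nu_j$ gives
\[
T\to2\Re\Big[\frac1{(2\pi i)^k}\int\prod_j\frac{dz_j}{z_j-z_{j+1}}\Big],
\]
where $z_j$ runs from $L_{\zeta_0}x_j$ to $L_{\zeta_0}y_j$.

For $k=2$, the cumulant tends to
\[
-\frac1{2\pi^2}\Re\iint\frac{dz_1dz_2}{(z_1-z_2)^2}=\frac1\pi\,\cG_{\zeta_0}(x_1,y_1;x_2,y_2).
\]
For $k\ge3$, the sum of the integrands over all cyclic permutations is zero, as in \cite{K01}. Indeed, as a function of $z_1$ it vanishes at infinity, and its residues cancel in pairs.
\end{proof}

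\subsection{Proof of Theorem \ref{t:moments}}

Take $n=\sqrt{SN}$. Join each $x_j$ to $y_j$ by pairwise disjoint polygonal paths. Cut these into finitely many segments, short enough that lattice approximations of segments from different paths are separated.

Let $Z_\eps$ be the subset of $Z$ where the finitely many functions $\omega^*$ involved in \eqref{e:H} are at most $\sqrt{Sn}$. By \eqref{e:weak}, $|U\setminus Z_\eps|\to0$. By multilinearity and Proposition \ref{p:cumulant}, the joint cumulants of every subfamily of the $k$ increments converge to those of $F_\zeta/\sqrt\pi$. This is \eqref{e:wick}.\qed

\subsection{Proof of Theorem \ref{t:law}}

The hypothesis allows us to choose $n\ge N^{1/2}$ with $S\log N\ll n\ll N^{2/3}$. Let
\[
Z_\eps=\{\zeta\in U:m(\zeta)\le(Sn/\log N)^{1/2}\}.
\]
By \eqref{e:weak}, $|U\setminus Z_\eps|\to0$. If $t=0$, then $m=1$ and $Z_\eps=U$. By Lemma \ref{l:cauchy}(3), \eqref{e:H} holds on $Z_\eps$ for all pairs $b,b'$ at once.

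By linearity, it suffices to prove convergence of the moments of $X=H^\eps\varphi$ for one test function. Write $X=\sum_va_v\bar h(v)$.

\begin{lem}\label{l:khintchine}
For all $t$ and $\zeta$, we have $\|\bar h(v)-\bar h(v')\|_q\le C_q(1+|v-v'|)^{1/2}$.
\end{lem}

\begin{proof}
Two independent samples of $\mu_\zeta$ almost surely contain infinitely many cycles around each point, and hence no infinite path \cite[Theorem 4.8]{KOS}. By absolute continuity, the same holds for $\mu_\zeta^t$. Given the union of the two samples, the difference of their height increments is a sum of independent signs, one for each cycle separating $v$ from $v'$. There are $O(1+|v-v'|)$ such cycles. Apply Khintchine's inequality.
\end{proof}

Fix $k$. Choose vertices $o_1,\dots,o_k$ such that the $\eps o_j$ converge to distinct points far from the support of $\varphi$. Put $h_j(v)=\bar h(v)-\bar h(o_j)$ and $X_j=\sum_va_vh_j(v)$. Since $\sum_va_v=O(\eps)$, Lemma \ref{l:khintchine} shows that $X_j-X\to0$ in every $L^q$.

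\begin{lem}\label{l:logs}
There is a constant $C_0$ such that the following holds for vertices $v,v_1,\dots,v_k$ in the support of $(a_v)$. If the $v_j$ are at mutual distances at least $d\ge C_0n$, then
\[
\Big|\EE\prod_jh_j(v_j)\Big|\le C\log^k(CN/d).
\]
Moreover, $\|h_j(v)\|_q\le C_q\sqrt n$.
\end{lem}

\begin{proof}
Choose a direction making an angle at least $c_k>0$ with all the differences $v_j-v_l$. From the $v_j$, draw slightly diverging rays, nearly in this direction, of length of order $N$. Continue them to the $o_j$ by polygonal paths at mutual distances of order $N$. Points at arclengths $a$ and $a'$ on two different paths are then at distance at least $c(d+a+a')$.

So each path can be cut into $O(\log(CN/d))$ segments, in such a way that segments from different paths are separated. Proposition \ref{p:cumulant} gives the first bound.

Now let $q$ be even. Take $q$ vertices $v'_l$ near $v$ and $q$ vertices $o_l'$ near $o_j$, spaced a large multiple of $n$ apart on two segments perpendicular to $v-o_j$. Join $v_l'$ to $o_l'$ by polygonal arcs that diverge at both ends. The same argument gives
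\[
\EE\prod_l\big(\bar h(v_l')-\bar h(o_l')\big)=O(\log^qN).
\]
By Lemma \ref{l:khintchine}, each factor differs from $h_j(v)$ by $O(\sqrt n)$ in $L^q$. H\"older's inequality yields
\[
\|h_j(v)\|_q^q\le C\log^qN+C\sum_{l=1}^qn^{l/2}\|h_j(v)\|_q^{q-l},
\]
which proves the second bound.
\end{proof}

Let
\[
\Sigma=\sum_{v_1,\dots,v_k}\ \prod_ja_{v_j}h_j(v_j)\ \prod_{j<l}\big(1-1_{|v_j-v_l|<C_0n}\big).
\]
Where the $\eps v_j$ stay apart, Proposition \ref{p:cumulant} shows that $\EE\prod_jh_j(v_j)$ converges uniformly to the corresponding Wick sum. Lemma \ref{l:logs} provides an integrable bound near the diagonals. The points $o_j$ drop out of the limit because $\varphi$ has mean $0$. Hence
\[
\EE\Sigma\to\EE(F_\zeta\varphi/\sqrt\pi)^k.
\]

Next, expand the last product in $\Sigma$ as a sum over graphs on $\{1,\dots,k\}$. Each term factorizes over the connected components of its graph. An isolated index $j$ contributes $X_j$. By Lemma \ref{l:logs}, a component with $l\ge2$ indices contributes a variable whose $L^q$ norm is at most
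\[
C_q(n/N)^{2(l-1)}n^{l/2}\le C_q(n^3/N^2)^{l/2}\to0.
\]
Therefore $|\EE\Sigma-\EE X^k|=o(1+\|X\|_k^k)$. Applied with even $k$, this shows that all moments of $X$ are bounded. It then gives their convergence for every $k$.\qed

\subsection{Proof of Corollary \ref{c:random}}

We have $\EE\,\cE(t^\eps)\le C|\lambda_\eps|^p\eps^{-2}$. Taking $p$ close to $2$, the hypothesis of Theorem \ref{t:moments}, respectively Theorem \ref{t:law}, holds in probability. Every sequence of meshes thus has a subsequence along which it holds almost surely. The conclusion follows, because the law of $\zeta$ is absolutely continuous.\qed

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

In the first two parts, $x_1,y_1,x_2,y_2$ are equally spaced on a line, in this order. The right side of \eqref{e:wick} is then $-\frac1{2\pi^2}\log\frac43$, whatever the field and the spacing. Let $\gamma_j$ be a nearly straight path from $x_j^\eps$ to $y_j^\eps$. It suffices to make both variances $\Var X_{\gamma_j}$ small.

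\subsection{Optimality of the size}

Choose the spacing so small that each $\gamma_j$ has at most $\delta'N$ edges. Tilt the measure by $\exp(z_1X_{\gamma_1}+z_2X_{\gamma_2})$, with $0\le z_j\le\delta N/2\delta'$. This is a perturbation of size at most $\delta N^2$.

The derivative of $\EE X_{\gamma_j}$ in $z_j$ is $\Var X_{\gamma_j}$, and $X_{\gamma_j}$ has range at most $\delta'N$. So the average of $\Var X_{\gamma_1}+\Var X_{\gamma_2}$ over $z_1,z_2$ and $\zeta\in U$ is at most $4\delta'^2/\delta$. For some choice of $z_1,z_2$, this sum is at most $8\delta'^2/\delta$ on half of $U$. Take $\delta'$ small.

\subsection{Necessity of exceptional fields}

Fix $\zeta$, and let $\ell=O(N)$ be the number of edges of $\gamma_1\cup\gamma_2$. Some pattern of occupation of the dual edges has probability at least $2^{-\ell}$. Write
\[
X_{\gamma_1}=\text{const}+M_1-M_2,\qquad X_{\gamma_2}=\text{const}+M_3-M_4,
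\]
where each $M_j$ counts the disagreements with this pattern that have a given effect on the sum.

Tilt the measure by $\exp(-\sum_jz_jM_j)$, with $z_j\in[z,2z]$ and $z=\sqrt N\log N$. The size of this perturbation is $O(N^{3/2}\log N)$. Jensen's inequality gives $\sum_jz_j\EE M_j\le\ell\log2$ under the tilted measure, so $\EE M_j\le\ell/z$. The derivative of $\EE M_j$ in $z_j$ is $-\Var M_j$. Hence the average of $\sum_j\Var M_j$ over the parameters is at most $4\ell/z^2$, which tends to $0$.

\subsection{Failure of convergence in law}

Let $n=\lfloor N^{a'/2}\rfloor$, with $8/5<a'<\min(a,2)$. For $j\le n$, let $C_j$ be the boundary cycle of the $2j\times2j$ block of $G^*$ centered at the origin. Call {\bf radial} the edges joining $C_j$ to $C_{j+1}$, for $j<n$. There are at most $4n^2$ of them. Put $t_e=-\log^2n$ on radial edges and $t_e=0$ elsewhere, so that $\cE(t)=O(\eps^{-a})$.

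\medskip\noindent{\em There are few radial dimers.}
Consider the boundary of a box of side $Cn$. By Lemma \ref{l:khintchine}, with high $\mu_\zeta$-probability the height there is within $o(n)$ of an affine function. The slope of this function lies in the interior of the set of allowed slopes. If $C$ is large, such boundary values extend to a configuration with no radial dimer.

The conditional measure in the box is uniform. Hence $\mu_\zeta(\text{no radial dimer})\ge e^{-C'n^2}$, locally uniformly in $\zeta$. It follows that, with high $\mu_\zeta^t$-probability, there are fewer than $n^2/100$ radial dimers.

\medskip\noindent{\em There are very few near the center.}
On this event, some $j\in[n/2,n)$ has at most $n/40$ dimers between $C_j$ and $C_{j+1}$. Measure heights relative to a configuration without radial dimers. Along the ring of faces between two successive cycles, the height then changes only across radial dimers. So it has oscillation at most $n/40$ on the $j$-th ring.

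Each cycle can be matched within itself in two ways, and the resulting height differences across it differ by $1$. So there are height functions $h_-\le h_+$ without radial dimers, such that $h_-\le h\le h_+$ on the $j$-th ring, and $h_-=h_+$ on all rings of index at most $n/4$. Inside the $j$-th ring, replace $h$ by $\max(h_-,\min(h,h_+))$. This is again a height function. The operation creates no radial dimer, and erases all those of index at most $n/4$.

If $l$ radial dimers are erased, the weight is multiplied by $\exp(l\log^2n)$. The original configuration is determined by its image, the erased dimers, and the states of at most $n$ cycles. So the probability of erasing $n/100$ dimers or more is at most
\[
2^n\sum_{l\ge n/100}\big(4n^2e^{-\log^2n}\big)^l\longrightarrow0.
\]

\medskip\noindent{\em Conclusion.}
With high probability, at least $n/10$ of the cycles $C_j$ with $n/8\le j\le n/4$ meet no radial dimer. Given the rest of the configuration, their states are independent and uniform. Flipping one of them changes $H^\eps\varphi$ by at least $c(n\eps)^2$ in modulus, because $\varphi(0)\ne0$.

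By the Littlewood--Offord inequality, the conditional probability that $H^\eps\varphi$ lies in a given bounded interval is $O\big(n^{-1/2}(n\eps)^{-2}\big)$. This tends to $0$, since $n\gg N^{4/5}$.\qed

\end{document}
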